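# A short proof of Entov's h-principle for Lagrangian and Legendrian singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov proved that, when there is no homotopy obstruction, the tangencies of a Lagrangian submanifold with a Lagrangian foliation can be prescribed up to double folds by a small Hamiltonian isotopy. We give an elementary proof that uses no surgery of singularities, wrinkling theorem or holonomic approximation theorem. It works in every dimension, needs no orientations, and puts no corank condition on the homotopy. The Hamiltonian it produces is $C^1$-small.

## 1. The theorem

Let $(E,\omega)$ be a symplectic manifold of dimension $2n\ge4$, with a compatible almost complex structure $J$ and the associated metric. Let $L\subset E$ be a properly embedded Lagrangian submanifold without boundary, not necessarily compact.

A *field* along $L$ is a field of Lagrangian planes in $TE|_L$. Homotopies of fields are stationary outside a compact set, and Hamiltonians have compact support. The *cost* of the isotopy generated by $H_t$ is $\int_0^1\|H_t\|_{C^1}\,dt$. Costs add under concatenation.

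Call a field $N$ *regular* if the following two conditions hold.

* The determinant of $TL\to TE/N$ vanishes transversally, and its zero set $V$ is compact, possibly empty. Then $\ell=N\cap TL$ is a line field along the hypersurface $V$.
* The line field $\ell$ has finite order of contact with $V$. That is, if $u$ locally defines $V$ and a local vector field $X$ spans $\ell$ along $V$, then at each point of $V$ some $X^su$ is nonzero.

The *tangency data* of $N$ are $V$, $\ell$ and the Maslov coorientation of $V$, which is recalled in §5. A component of $V$ transverse to $\ell$ is a *fold*. A *double fold* is a pair of oppositely cooriented fold spheres that bound a collar of the boundary of an embedded ball. Different pairs may be nested; Remark 8 shows that this is unavoidable.

**Theorem 1.** *Let $F$ be a Lagrangian foliation of $E$, and let $N$ be a regular field along $L$ homotopic to $F|_L$. There is a Hamiltonian isotopy $h_t$ of arbitrarily small cost such that $h_1^*F$ is a regular field along $L$, whose tangency data are those of $N$ together with finitely many double folds. The balls of these double folds are disjoint from $V$.*

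### Previous results

Entov [En] considers generic fields $N$ with $\dim(N\cap TL)\le1$. His Theorem B prescribes the singularities up to double folds, provided $F|_L$ and the whole homotopy also satisfy this corank condition. His Theorem A removes that proviso for oriented fields on oriented surfaces. In both, the isotopy is $C^0$-small and has small action. His proof adapts Eliashberg's surgery of singularities [El]. It classifies bifurcations, factors inverse surgeries into direct ones, and realizes these through normal forms of generating functions.

Álvarez-Gavela [AG2] removed the corank condition on the homotopy in all dimensions. He also proved a parametric theorem, which we do not treat. His proof develops wrinkled Lagrangian embeddings and rests on the refined holonomic approximation theorems of [AG1].

### What is new

The contribution of this paper is the proof; the $C^1$ bound on the Hamiltonian is a by-product. Section 6 checks that Theorem 1 contains Entov's Theorems A and B in full, and treats the Legendrian case.

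We factor the required rotation of tangent planes into rank-one pieces. Three devices then replace the earlier machinery.

1. An explicit oscillating function realizes each piece outside *pairwise disjoint small convex sets*. Any hypersurface can be pushed off such sets radially. This replaces holonomic approximation.
2. Inside these sets the defect can be made a corner along a sphere. A single planar shear turns the corner into a zigzag. This replaces wrinkling, and the zigzags give double folds directly.
3. The prescribed singularities, of all orders at once, are created by the flow of $\frac12\xi(X)^2$, where $\xi$ is the cotangent variable and $X$ spans $\ell$. This replaces surgery.

Several ideas are borrowed. Rank-one oscillations go back to Nash [Na], and repeated folding to Poénaru [Po]. Approximating tangent planes by a cuspidal submanifold, and adjusting near the old cusps before making new ones, is the strategy of [EM] and [AG2]. The order of the steps in §5 also follows [AG2]. Related uses of corrugations, zigzags and rank-one forms appear in [MT], [PT] and [AEN]. The equation solved in §5 is an elementary case of the solvability theory in [DH, §6.4].

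### Conventions and tools

To say that a *small* isotopy exists means that one exists for every positive bound on the cost.

On a cotangent bundle we use coordinates $(q,\xi)$. The Hamiltonian vector field $Y_H$ is given by $\dot q=-\partial_\xi H$, $\dot\xi=\partial_qH$. We fix an even cutoff $\beta$ that is supported in $(-1,1)$, equals $1$ on $[-\frac12,\frac12]$, and is nonincreasing on $[0,\infty)$.

Apart from elementary differential topology, the proof of Theorem 1 uses only Weinstein's neighbourhood theorem [W]. It identifies a neighbourhood of a Lagrangian $B$ with a neighbourhood of the zero section in $T^*B$. The fibres can be taken tangent along $B$ to any given Lagrangian complement of $TB$. They can also be taken to be the leaves of any given Lagrangian foliation transverse to $B$.

Over a fixed compact part of such a chart we use two standard isotopies.

* **Translation.** The Hamiltonian $f(q)\beta(|\xi|/R)$ moves $B$ through the graphs of $t\,df$, if $|df|<R/2$. For fixed $R$ its cost is $O(\|f\|_{C^1})$.
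* **Lift.** An isotopy of $B$ with velocity $v_t$ is induced by the Hamiltonian $-\xi(v_t)\beta(|\xi|/R)$. If $R$ is small enough, depending on $v_t$, its cost is $O(\sup|v_t|)$.

## 2. Transvections and oscillations

For a function $x$ on $E$ and $s\in\mathbb R$, the *transvection*
$$\tau_s(v)=v+s\,dx(v)\,Y_x$$
is a symplectic automorphism of $TE$. We have $\tau_s\tau_{s'}=\tau_{s+s'}$. Replacing $s$ by a compactly supported function $\lambda$ gives a *transvection field* $\tau_\lambda$.

**Lemma 2.** *If $N_0$ and $N_1$ are homotopic fields along $L$, then $A(N_0)=N_1$ for some finite product $A$ of transvection fields, each with its own $x$ and $\lambda$.*

*Proof.* Lift the homotopy to a compactly supported path of symplectic automorphisms of $TE|_L$ starting at the identity. After subdividing time, it suffices to factor $\exp a$ with $a$ uniformly small. Let $\chi_j$ be a fixed partition of unity subordinate to Darboux charts. Since $\exp a=\prod_j\exp(\chi_ja)$, we may work in one chart.

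Choose linear functions $x_1,\dots,x_d$ whose squares form a basis of the quadratic forms on $\mathbb R^{2n}$. The map $(s_1,\dots,s_d)\mapsto\prod\tau^{x_i}_{s_i}\in Sp(2n)$ is a local diffeomorphism at $0$. Its inverse gives the coefficients $\lambda_i$ along $L$. Extend the $\lambda_i$ and $x_i$ to $E$ using cutoffs. ∎

From now on $\mathcal O$ denotes an open subset of the bundle of Lagrangian planes in $TE$. Fix $x$. Let $B$ be a Lagrangian submanifold and $\lambda$ a function on $B$ with
$$\tau_\lambda(TB)\subset\mathcal O.\tag{1}$$
We make three observations.

**(a) Critical points are harmless.** Let $Z$ be the critical set of $x|_B$. At a point of $Z$, every $\tau_s$ fixes $TB$. Since $\mathcal O$ is open, we can deform $\lambda$ by a cutoff, keeping (1), until it vanishes near any given compact subset of $Z$.

**(b) Elsewhere, $\tau_s$ adds $s\,dx^2$ to the Hessian.** On $B\setminus Z$ the vector $Y_x$ is not tangent to $B$. The Lagrangian complements of $T_qB$ containing it form a nonempty affine space, so we can choose them smoothly. Take a Weinstein chart with fibres tangent to these complements. Along the zero section,
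$$\tau_s(v,\xi)=(v,\ \xi+s\,dx(v)\,dx).$$
In the splitting given by a metric on $B$, the tangent plane to the graph of $df$ is the graph of the Hessian $\nabla^2f$. Hence, given a compact $K\subset B\setminus Z$ and a bound on $|s|$, there is $\delta>0$ such that at every $q\in K$,
$$|df|<\delta,\quad|\nabla^2f-s\,dx^2|<\delta\quad\Longrightarrow\quad\tau_{\lambda(q)-s}\big(T\operatorname{graph}df\big)\in\mathcal O.\tag{2}$$

**(c) Staggered oscillations.** Consider any function $\lambda$ with compact support in $B\setminus Z$. Fix a compact neighbourhood $K\subset B\setminus Z$ of the support, and finitely many charts covering $K$ that have $x$ as first coordinate.

Write $\lambda=\sum_{i=1}^m\lambda_i$, where $\lambda_i$ does not change sign and is supported in an open coordinate box $I_i\times D_i\subset K$, an interval times a ball. The boxes can be as small as we like. To arrange the signs, split each term $\chi\lambda$ given by a partition of unity as $\chi(\lambda+C)-\chi C$, with $C$ large.

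For a continuous, piecewise smooth, $1$-periodic function $\varphi$ and large $k$, put
$$f=k^{-2}\sum_i\lambda_i\,\varphi(kx-i/m),\qquad\mu=\sum_i\lambda_i\,\varphi''(kx-i/m).$$
Then $\mu$ is bounded independently of $k$. Away from the corners of $f$ we have, uniformly,
$$|f|+|df|=O(1/k),\qquad\nabla^2f=\mu\,dx^2+O(1/k).\tag{3}$$
The *slabs* are those sets
$$Q_{ij}=\{|kx-i/m-j|<\tfrac1{2m}\}\times D_i,\qquad j\in\mathbb Z,$$
that meet $\operatorname{supp}\lambda_i$. For large $k$ they lie in their boxes. They are convex in the coordinates. They are **pairwise disjoint**, because $x$ takes disjoint ranges of values on them.

## 3. Turning the tangent planes along a hypersurface

**Lemma 3.** *Let $B$ be a Lagrangian properly embedded in an open set $U\subset E$, and let $V\subset B$ be a compact hypersurface without boundary. Assume (1). There are a small isotopy $h_t$ supported in $U$ and a compactly supported deformation $\lambda_t$ of $\lambda$ such that $\lambda_1=0$ near $V$ and*
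$$\tau_{\lambda_t(q)}\,dh_t(T_qB)\in\mathcal O\quad\text{for all }q,t.$$

*Proof.* First use (a) to make $\lambda$ vanish near $V\cap Z$. Then $\lambda$ agrees near $V$ with a function $\lambda'$ compactly supported in $B\setminus Z$. Apply (c) to $\lambda'$, with a smooth $\varphi$ satisfying $\varphi''=1$ at distance at least $\frac1{4m}$ from the integers. Then $\mu=\lambda'$ outside a compact subset $C$ of the union of the slabs.

Next we push $V$ off $C$. In each slab $Q$ choose a point $o\notin V$. Cut off the radial vector field $q-o$ inside $Q$, keeping it unchanged on the convex hull of $\{o\}\cup(C\cap Q)$. Flowing for a long time gives a diffeomorphism $\theta$ for which $\theta^{-1}(C\cap Q)$ is so close to $o$ that it misses $V$.

Since $\theta$ preserves each ray from $o$ and is increasing on it, $\theta_t=(1-t)\,\mathrm{id}+t\theta$ is an isotopy. Its speed is at most $\operatorname{diam}Q$. Perform its lift in all the slabs at once, with coefficient $\lambda\circ\theta_t$. If the boxes are small, the cost is small and $\mu=\lambda'=\lambda$ near $\theta(V)$.

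Finally translate by $t\,df$, with coefficient $(\lambda-t\mu)\circ\theta$. For large $k$ the cost is small by (3), and the required inclusion follows from (2) with $s=t\mu$. ∎

**Corollary 4.** *Let $V\subset L$ be a compact hypersurface without boundary. Let $A$ be a product of transvection fields with $A(TL)\subset\mathcal O$ along $V$. There are a small isotopy $h_t$ and a compactly supported homotopy of symplectic bundle maps $A_t:TE|_L\to TE$ covering $h_t|_L$, such that $A_0=A$, $A_1=dh_1$, and $A_t(TL)\subset\mathcal O$ along $V$.*

*Proof.* Write $A=A'\tau_\lambda$, and apply Lemma 3 near $V$ with the open set $A'^{-1}\mathcal O$. Follow the path $A'\tau_{\lambda_t}dh_t$ and then the path $A'\tau_{(1-t)\lambda_1}dh_1$. This ends at $A'dh_1$. Repeat with $h_1(L)$, $h_1(V)$ and the shorter product $A'$. ∎

## 4. The case $V=\varnothing$

### Shears and cusps

Let $S=S^{n-1}$. A *product chart* identifies an open subset of $E$ symplectically with an open subset of $T^*S\times T^*\mathbb R$, with coordinates $(y,\eta;r,p)$. A curve in the $(r,p)$-plane gives a Lagrangian $S\times\text{curve}\subset\{\eta=0\}$.

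Fix a box $\{|\eta|\le b,\ |r|\le b,\ p\in I\}$ in such a chart. Let $\gamma(p)$ be smooth and supported in the interior of $I$, with $|\gamma|\le b/4$ and $\int\gamma=0$. Let $\Gamma$ be its compactly supported primitive. On $\{|\eta|,|r|\le b/4\}$, the Hamiltonian $-\Gamma(p)\beta(r/b)\beta(|\eta|/b)$ generates the **shear**
$$(r,p)\mapsto(r+\gamma(p),\,p),\qquad\text{at cost }O(\sup|\gamma|).\tag{4}$$
The constant depends only on the box and its chart. In particular, no derivative of $\gamma$ enters.

A *cusped Lagrangian* $\Lambda$ is a closed subset of $E$ that is a smooth Lagrangian submanifold outside finitely many disjoint spheres, its *cusps*. Each cusp comes with the germ of a product chart in which it is $S\times\{(0,0)\}$ and
$$\Lambda=S\times\{r=|p|^{1/2}\}.$$
The tangent planes of $\Lambda$ extend continuously over the cusp, where they are those of $S\times\{p=0\}$.

Fix a smooth even function $\rho$ with
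$$\rho(P)=|P|^{1/2}\ \text{ for }|P|\ge1,\qquad\rho'>0\ \text{ for }P>0,\qquad\rho''(0)>0,\qquad\int\big(\rho-|P|^{1/2}\big)\,dP=0.$$
For small $\sigma>0$, the *rounding* $\Lambda^\sigma$ is the smooth Lagrangian obtained by replacing each model curve by $r=\sigma\rho(p/\sigma^2)$. We *mark* the spheres $\{p=0\}$ in $\Lambda^\sigma$ and coorient them by $dp$.

A *move* from $\Lambda$ to $\Lambda'$ of cost less than $\varepsilon$ consists, for every sufficiently small $\sigma$, of a Hamiltonian isotopy of cost less than $\varepsilon$ taking $\Lambda^\sigma$ to $\Lambda'^\sigma$. The marked spheres of $\Lambda'^\sigma$ must be the images of those of $\Lambda^\sigma$, together with pairs placed and cooriented as in a double fold. Moves can be concatenated. An ambient Hamiltonian isotopy gives a move, by transporting the charts.

### Removing one transvection

We first remove the transvection near the cusps. To do so we prepare the empty region in front of each cusp, and then extend the cusp into it as a thin fin.

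**Lemma 5.** *Let $\tau_\lambda$ be a transvection field with $\tau_\lambda(T\Lambda)\subset\mathcal O$. There are a small move from $\Lambda$ to some $\Lambda'$ and a compactly supported function $\lambda'$, vanishing near the cusps of $\Lambda'$, such that $\tau_{\lambda'}(T\Lambda')\subset\mathcal O$.*

*Proof.* Work in a fixed box around each cusp. For small $\delta$, the Lagrangian $B=S\times\{-2\delta<r<0,\ p=0\}$ satisfies (1). Let $U$ be the part of the open box where $-2\delta<r<0$. It is disjoint from $\Lambda$.

Apply Lemma 3 to $B$, $U$ and $V=S\times\{(-\delta,0)\}$. Extend $\lambda_1\circ h_1^{-1}$ from $h_1(B)$ to a function $\lambda'$ on $E$ that vanishes near $h_1(V)$ and equals $\lambda$ outside a compact subset of $U$. The open set
$$\mathcal O'=(\tau_{\lambda'}\,dh_1)^{-1}\mathcal O$$
then contains the tangent planes of $\Lambda$ and those of the fin $S\times\{-\delta\le r\le0,\ p=0\}$.

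For small $\kappa>0$, apply to $\Lambda$ the shear with
$$\gamma(p)=-\delta\,\beta(p/\kappa^2)+\delta\kappa\,\beta(p/\kappa).$$
Here $\int\gamma=0$, and the cost is $O(\delta)$. The result $\Lambda_\kappa$ differs from $\Lambda$ only where $|p|\le\kappa$. On that part,
$$-\delta\le r\le\sqrt\kappa+\delta\kappa,\qquad|dr/dp|\ge\frac1{2\sqrt\kappa}-\delta\max|\beta'|.$$
The second bound holds because the first term of $\gamma$, like $|p|^{1/2}$, is nondecreasing in $|p|$.

As $\kappa\to0$, the tangent planes of this part therefore approach those of the fin, and the cusp approaches $V$. For small $\kappa$ we get $T\Lambda_\kappa\subset\mathcal O'$, and $\lambda'\circ h_1=0$ near the cusp. Take $\Lambda'=h_1(\Lambda_\kappa)$. ∎

**Lemma 6.** *If $\tau_\lambda(T\Lambda)\subset\mathcal O$, where $\lambda$ has compact support and vanishes near the cusps, then there is a small move from $\Lambda$ to some $\Lambda'$ with $T\Lambda'\subset\mathcal O$.*

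*Proof.* Let $B$ be the smooth part of $\Lambda$. By (a) we may assume that $\lambda|_B$ has compact support in $B\setminus Z$. Choose the chart in (b) so thin that it meets $\Lambda$ only in its zero section. Fix $K$ as in (c), and an arbitrarily small $\delta$ for which (2) holds with $s=\lambda(q)$.

Call a locally defined function $f$ *good* if
$$|f|<\delta,\qquad|df|<\delta,\qquad|\nabla^2f-\lambda\,dx^2|<\delta.$$
These conditions on the 2-jet are open and convex. Over $K$, they put the tangent planes of the graph of $df$ in $\mathcal O$.

*Step 1: a good function with corners along spheres.* Use (c) with $\varphi(s)=\frac12s(s-1)$ on $[0,1]$. Then $\mu=\lambda$, so for large $k$ the function $f$ is good, including its one-sided limits at the corners. In $Q_{ij}$ the corners form a compact subset of the middle disc $\{kx=j+i/m\}$. Across this disc $\partial_xf$ jumps by $-\lambda_i/k$, which does not change sign.

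In each slab choose a smooth convex ball with a flat face in the middle disc, containing these corners in the interior of the face. Let $e$ be a smooth function that is positive exactly inside the ball and vanishes transversally on its boundary. Add to $f$ a tiny multiple of $\max(e,0)$, with sign opposite to that of $\lambda_i$.

Now $f$ is still good, and it is smooth up to the boundary on both sides of each sphere. Its normal derivative has a nonzero jump at every point of each sphere.

Extend the two sides of $f$ to smooth good functions $f_0,f_1$ on a closed collar of such a sphere. If the collar is thin, $r=f_1-f_0$ is a collar coordinate, and
$$f=f_0+\max(r,0)\qquad\text{or}\qquad f=f_0+\min(r,0).$$
Writing covectors as $df_0+\eta+p\,dr$ gives a product chart. Since $df_0+p\,dr=(1-p)\,df_0+p\,df_1$, this chart contains a box with $I=[0,1]$. Fix such a box.

*Step 2: smoothing the corners.* Let $a>0$ be very small. Smooth $\max(r,0)$, or $\min(r,0)$, by convolution with an even bump of integral one that is positive exactly on $(-a,a)$. The resulting smooth function $\tilde f$ has $\|\tilde f\|_{C^1}=O(\delta)$. Translate by $d\tilde f$, at cost $O(\delta)$.

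In the part $0<p<1$ of each box, the Lagrangian is now $S\times\{r=c_0(p)\}$. Here $c_0$ is monotone, $|c_0|<a$, and $c_0(1-p)=-c_0(p)$. Moreover $|c_0'|\to\infty$ at both ends. Outside these parts, all tangent planes lie in $\mathcal O$.

*Step 3: zigzags.* Replace $c_0$ by a continuous function $c$ with these properties:

* $c=c_0$ near $0$ and $1$, $|c|\le a$, and $c(1-p)=-c(p)$;
* $c$ is smooth with $|c'|\ge1/a$, except at finitely many points $p_j$, near which $c=c(p_j)\pm|p-p_j|^{1/2}$.

To obtain $c$, follow $c_0$ briefly, zigzag steeply within the strip $|r|\le a$, arrive at $(r,p)=(0,\frac12)$ along a straight segment, and continue by symmetry.

This defines a cusped Lagrangian $\Lambda'$. The chart at a new cusp is a translate of the product chart, rotated by $\pi$ in the $(r,p)$-plane if the cusp is a local maximum of $c$.

Each branch of the zigzag has the form $p=z'(r)$, with $0\le z'\le1$ and $|z''|\le a$. The corresponding sheet of $\Lambda'$ is the graph of $d(f_0+z(r))$, and
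$$d(f_0+z(r))=(1-z')\,df_0+z'\,df_1,$$
$$\nabla^2(f_0+z(r))=(1-z')\nabla^2f_0+z'\nabla^2f_1+z''\,dr^2.$$
By convexity and (2), $T\Lambda'\subset\mathcal O$ once $a$ is small.

Rounding the new cusps changes $c$ into a smooth function $c^\sigma$ with $\int c^\sigma=\int c=0=\int c_0$. The shear with $\gamma=c^\sigma-c_0$ carries the graph of $c_0$ to that of $c^\sigma$. By (4) its cost is $O(a)$, uniformly for small $\sigma$. The translation and these shears are supported away from the old cusps, so together they take $\Lambda^\sigma$ to $\Lambda'^\sigma$.

The new marked spheres are parallel copies of the boundary of the ball. Their number is even, because $c'$ has the same sign at both ends. Their coorientations alternate, because minima and maxima of $c$ alternate. Pairing consecutive spheres shows that we have a move. ∎

### Rounding a cusp gives a fold

**Lemma 7.** *Suppose all tangent planes of $\Lambda$ are transverse to $F$. For small $\sigma$, the tangencies of $\Lambda^\sigma$ with $F$ consist of one fold sphere in each rounded collar, isotopic there to the marked sphere. Its Maslov coorientation is the marked one, up to a universal sign.*

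*Proof.* Near a cusp, $F$ is transverse to the horizontal planes $\{d\eta=dp=0\}$. So the vectors of $F$ with $d\eta=0$ are the multiples of a unique smooth vector field
$$w=\partial_p+G\,\partial_r+v,\qquad v\in TS.$$
Put $P=p/\sigma^2$. Tangencies can occur only in the rounded collar $|P|\le1$. There the tangent plane is spanned by $TS$ and $\partial_p+\sigma^{-1}\rho'(P)\partial_r$. Up to a nonzero factor, the determinant that detects tangency is therefore
$$u(y,P)=\rho'(P)-\sigma\,G\big(y,\sigma\rho(P),\sigma^2P\big).$$

As $\sigma\to0$, $u$ tends to $\rho'(P)$ in $C^1$. Its zero set is thus a transversally cut out graph over $S$, close to $P=0$. The line of tangency is spanned by $\sigma^2w$, which is $\partial_P+\sigma^2v$ in the coordinates $(y,P)$. The derivative of $u$ along this vector tends to $\rho''(0)>0$, so the tangency is a fold.

This computation does not use integrability of $F$. It holds uniformly as $F$ is deformed linearly to the vertical field of the chart, through fields transverse to the horizontal. So the Maslov coorientation is that of one fixed model. ∎

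**Proof of Theorem 1 when $V=\varnothing$.** Let $\mathcal O$ be the set of planes transverse to $F$. Lemma 2 gives $A$ with $A(N)=F|_L$, so $A(TL)\subset\mathcal O$.

Write $A=A'\tau_\lambda$. Lemmas 5 and 6, applied with the open set $A'^{-1}\mathcal O$, give a small move from any $\Lambda$ with $A(T\Lambda)\subset\mathcal O$ to some $\Lambda'$ with $A'(T\Lambda')\subset\mathcal O$. Starting from $L$ and removing the factors one at a time, we reach a cusped Lagrangian transverse to $F$. Round it and apply Lemma 7. ∎

## 5. Inserting the prescribed singularities

Every Lagrangian plane at $q\in L$ can be written as $e^{J\Theta}T_qL$, with $\Theta$ a symmetric operator on $T_qL$. There is a unique such $\Theta$ with spectrum in $[0,\pi)$. For $0<\alpha<\pi$, the operators with spectrum in $(-\alpha,\pi-\alpha)$ form a convex smooth chart of the Lagrangian Grassmannian. In this chart the plane meets $T_qL$ in $\ker\Theta$.

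A regular field lies in this chart near $V$, for small $\alpha$, with $\Theta\ge0$ on $V$. The lowest eigenvalue $\nu$ of $\Theta$ is then a defining function for $V$, and $d\nu$ gives the *Maslov coorientation*. It does not depend on $J$, and it is reversed by anti-symplectic maps.

Now let $N$ and $V$ be as in Theorem 1. Write $N_0\sim N_1$ if two fields along $L$ are joined by a homotopy for which the operator $\Theta$ with spectrum in $[0,\pi)$ is continuous on $V\times[0,1]$. This is an equivalence relation. Any homotopy that stays transverse to $L$ along $V$ qualifies.

After a small isotopy $h_t$ we may replace $F$ by $h_1^*F$. Indeed, conjugation by the fixed map $h_1$ multiplies later costs by at most a constant.

### Step 1: we may assume that $F$ is transverse to $L$ along $V$ and that $F|_L\sim N$

Put $N'=e^{J\alpha\chi}N$, where $\alpha>0$ is small and $\chi$ is a cutoff equal to $1$ near $V$. Then $N'\sim N$, and $N'$ is transverse to $L$ along $V$.

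Lemma 2 gives $A$ with $A(N')=F|_L$. Apply Corollary 4, with $\mathcal O$ the set of planes transverse to $F$. The homotopy $A_t^{-1}F$ joins $N'$ to $h_1^*F|_L$ and is transverse to $L$ along $V$.

### Step 2: we may instead assume that $F|_L$ has the tangency data of $N$ near $V$, and still $F|_L\sim N$

We treat each component of $V$ separately, so assume that $V$ is connected. Choose a collar $W=V\times(-1,1)$ whose coordinate $u$ gives the Maslov coorientation. By Step 1 and Weinstein's theorem, if $W$ is thin we may identify $F$ near $W$ with the fibres of $T^*W$.

Extend $\ell$ over $W$. Multiply a unit vector spanning it by a compactly supported cutoff equal to $1$ near $V$, and call the result $X$. Let $\Phi_s$ be the flow of $X$. If $\ell$ is not orientable, $X$ is defined only up to sign; the functions and maps constructed below do not depend on that sign.

**Claim.** *For every $\delta>0$ there is a compactly supported function $g$ on $W$ with $|Xg|\le2\delta$ everywhere and $XXg=1-u$ near $V$.*

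*Proof.* Since $\ell$ has finite order of contact with $V$, each $q\in V$ has a time $s\in(0,\delta)$ with $\Phi_{\pm s}(q)\notin V$. A partition of unity therefore gives finitely many compactly supported functions $w_i\ge0$ and times $s_i\in(0,\delta)$ such that
$$\sum w_i=1-u\ \text{ near }V,\qquad\sum w_i\le2,\qquad w_i\circ\Phi_{\pm s_i}=0\ \text{ near }V.$$
Put
$$g=-\frac12\sum_i\int_0^{s_i}(s_i-s)\,\big(w_i\circ\Phi_s+w_i\circ\Phi_{-s}\big)\,ds.$$
Integration by parts gives
$$Xg=-\frac12\sum_i\int_0^{s_i}\big(w_i\circ\Phi_s-w_i\circ\Phi_{-s}\big)\,ds,$$
$$XXg=\sum_i\Big(w_i-\tfrac12w_i\circ\Phi_{s_i}-\tfrac12w_i\circ\Phi_{-s_i}\Big).$$
Both assertions follow. ∎

In $T^*W$, first translate by $dg$. This creates no tangencies. Then apply the flow of $\frac12\xi(X)^2$ for time $t\in[0,1]$, and call the composite map $\psi_t$.

The flow conserves $\xi(X)$ and has $\dot q=-\xi(X)X$. So the projection of $\psi_t(q,0)$ to the base is
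$$\pi_t(q)=\Phi_{-tXg(q)}(q),\qquad\text{with}\qquad d\pi_t=d\Phi\circ\big(\mathrm{id}-t\,X\otimes d(Xg)\big).$$
Near $V$, the Jacobian of $\pi_t$ is therefore a nonzero multiple of
$$1-t\,XXg=1-t+tu.$$
At $t=1$ it vanishes transversally along $V$, and the kernel there is $\mathbb RX=\ell$. For $t<1$ it does not vanish on $V$.

Near $V\times\{1\}$, the eigenvalue $\nu$ of $\psi_t^*F$ is thus $1-t+tu$ times a nowhere vanishing function. We may assume that this function is positive. If it is not, conjugate the isotopy by the anti-symplectic involution $\xi\mapsto-\xi$, which preserves $W$, $F$ and $\pi_t$.

Setting $t=1$ now shows that $\psi_1^*F$ has the required coorientation. Setting $u=0$ shows that $\nu$ tends to $0$ from above along $V$ as $t\to1$. Hence $\psi_1^*F|_L\sim F|_L$.

It remains to make the isotopy compactly supported and small. Replace the Hamiltonian by
$$H=\tfrac12\,\xi(X)^2\;\beta\big(\xi(X)/8\delta\big)\;\beta(|\xi|/R),$$
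with $R\ge1$ large. Since $|Xg|\le2\delta$, this changes nothing near the trajectories of the graph of $dg$. It gives $|\partial_\xi H|=O(\delta)$, with a constant independent of $g$ and $R$.

Now conjugate by the dilation $\xi\mapsto\kappa\xi$. This replaces $g$ by $\kappa g$ and $H$ by $\kappa H(q,\xi/\kappa)$, and leaves $\pi_t$ unchanged. For $\kappa$ small enough, the isotopy is supported in the Weinstein chart and its total cost is $O(\delta)$.

### Step 3: removing all other tangencies

Take a homotopy $N_t$ from $F|_L$ to $N$ that realizes $F|_L\sim N$. By compactness, near $V$ it is given by operators $\Theta_t$ in a single chart, with spectrum in $(-\alpha,\pi-\alpha)$. Since the chart is convex, a cutoff lets us assume that
$$\Theta_t=(1-t)\Theta_0+t\Theta_1\quad\text{near }V.$$

On $V$, both $\Theta_0$ and $\Theta_1$ are nonnegative with kernel $\ell$, so the same holds for $\Theta_t$. For a unit vector $e\in\ell$, the lowest eigenvalue satisfies
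$$d\nu_t=\langle(d\Theta_t)e,e\rangle=(1-t)\,d\nu_0+t\,d\nu_1\ne0\quad\text{along }V,$$
because the two coorientations agree. Thus, in some collar of $V$, every $N_t$ is transverse to $L$ off $V$.

Let $\chi$ be a cutoff supported in this collar and equal to $1$ near $V$. Then $N_{t(1-\chi)}$ is a compactly supported homotopy on $L\setminus V$, from $F$ to a field that is everywhere transverse. Apply the case proved in §4 to $L\setminus V\subset E\setminus V$. The resulting isotopy is the identity near $V$ and leaves only double folds elsewhere. This proves Theorem 1. ∎

## 6. Entov's statements

### Theorems A and B

Take $E$ to be a neighbourhood of the zero section of $T^*L$ on which $F$ is defined and $\xi\,dq$ is bounded. If $L$ has boundary, pass to its interior. This is allowed by the standing assumption of [En] that singularities and deformations are confined to a compact part of the interior.

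*Smallness.* An isotopy of cost less than $\varepsilon$ moves every point by less than $\varepsilon$. Cartan's formula gives
$$h_t^*(\xi\,dq)-\xi\,dq=d\int_0^t\big((\xi\,dq)(Y_{H_s})+H_s\big)\circ h_s\,ds.$$
Hence $\big|\int_{h_t(\gamma)}\xi\,dq\big|=O(\varepsilon)$, uniformly over all $t$ and all paths $\gamma$ in $L$.

*Chains.* For Entov's generic fields, the projection of $L$ along a local foliation extending $N$ has the Morin form
$$(t,x)\mapsto\Big(t,\ x^{s+1}+\sum_{i=1}^{s-1}t_ix^i\Big).$$
Such fields are regular. Entov records their singularities by a *chain*, which consists of:

* the Thom–Boardman flag $L=V_0\supset V_1\supset V_2\supset\cdots$;
* the Maslov coorientation of $V_1=V$;
* for $s\ge2$, the coorientation of $V_{s-1}$ in $V_{s-2}$ along $V_s\setminus V_{s+1}$, given in the model by $\partial/\partial t_{s-1}$.

We check that our tangency data determine all of this. Let $u$ and $X$ be as in the definition of a regular field, and let $\mathcal I_j$ be the ideal $(u,Xu,\dots,X^{j-1}u)$. Any other choices have the form $u'=bu$ and $X'=aX+uY$, with $a,b$ nowhere zero. By induction they give the same ideals, and
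$$X'^ju'\equiv a^jb\,X^ju\pmod{\mathcal I_j}.$$

Morin's criterion ([Mo]; see also [SUY, Appendix]) says that the normal form above holds at a point exactly when $u,\dots,X^{s-1}u$ vanish there with independent differentials and $X^su\ne0$. This condition therefore depends only on $(V,\ell)$. So does $V_s$, which is the zero set of $\mathcal I_s$.

In the model, $\partial/\partial t_{s-1}$ points to the side of $V_{s-1}$ in $V_{s-2}$ where $(X^su)(X^{s-2}u)>0$. By the congruence, this side is also independent of the choices.

Thus near $V$ the field $h_1^*F$ has Morin singularities with exactly the chain of $N$. The isotopy $h_t|_L$ carries this chain, together with the double folds, to the chain of $h_1(L)$ with respect to $F$. This proves Theorems A and B of [En].

### The Legendrian case

*Theorem 1 also holds for the zero section $L\subset J^1L$ and a Legendrian foliation $F$ near it, with contact Hamiltonians in place of Hamiltonians.* In particular, this gives Theorem A′ of [En].

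The projection $J^1L\to T^*L$ identifies contact planes with tangent spaces of $T^*L$. It turns $F$ into a family $F^z$ of Lagrangian plane fields depending on the height $z$. A small Hamiltonian isotopy lifts, after a fixed cutoff in $z$, to a small contact isotopy. Along the lifted image of $L$, the height is bounded by a constant times the cost. The proof goes through with three adjustments.

1. In §4 and in Step 1 of §5, work over a relatively compact open set, and apply Lemma 2 to $F^0$. Let $\mathcal O$ consist of the planes transverse to every $F^z$ with $|z|\le z_0$. This set is open, and for small $z_0$ it satisfies the required hypothesis. Keep the cost so low that the heights stay below $z_0/2$. The homotopy in Step 1 becomes $A_t^{-1}F^{z_t}$, where $z_t(q)$ is the height of the lift of $h_t(q)$.

2. In Lemma 7, the vector field $w$ also depends on $z$. On the rounded collar, $dz$ is the restriction of the fixed form $\xi\,dq$, so the derivatives of $z$ in $(y,P)$ stay bounded as $\sigma\to0$. Hence $u\to\rho'$ in $C^1$, as before.

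3. In Step 2 of §5, the normal form for $F$ is obtained as follows. The leaves of $F$ near $W$ give a Legendrian fibration over the transversal $\{\xi=0\}\subset J^1W$. Sending each point to the projection of its contact plane is a local contactomorphism to the space of contact elements of that transversal. It fixes $W$ and identifies $F$ with the fibres of $J^1W\to W\times\mathbb R$. In this chart, lift the isotopy $\psi_t$.

Step 3 of §5 and the discussion of chains are unchanged.

**Remark 8 (nesting is necessary).** The "double fold pairs of spheres" in Entov's theorems must be allowed to nest, as they explicitly are in [AG2]. Here is the reason, which is not used above.

Over an annulus in $S^n$, replace the zero section of $T^*S^n$ by $S^{n-1}\times\gamma$, where $\gamma$ is obtained from the axis by an area-preserving twist of a disc through many turns. All tangencies with the fibres during this isotopy have corank one. So Entov's theorems apply to the resulting $L$, with $N$ transverse.

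By [Ch], this isotopy and any continuation of it are covered by a continuous family of generating functions quadratic at infinity. The fibrewise Morse index changes by one across each fold, according to the Maslov coorientation. Over a generic point near the centre of the twist it takes at least four values.

During a sufficiently $C^0$-small isotopy with small action, the critical values over that point stay in small disjoint intervals around their initial positions. The relative homology of the sublevel sets across each interval is therefore constant, and all four indices survive over nearby generic points. If the only tangencies were double folds in pairwise disjoint balls, the index would take at most three values.
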